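\documentclass{article}
\usepackage[english]{babel}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Instability and arbitrary dynamics in a thin-film flow over topography}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the fourth order equation that models a viscous film driven by gravity and surface tension over an uneven substrate, in the absence of inertia. Numerical studies have found its steady flows to be stable, even over large and steep topography. We prove that stability fails in general, and that the equation can sustain arbitrarily complicated motion. Every smooth flow on every closed manifold occurs, up to an arbitrarily small perturbation, on an exponentially attracting invariant manifold of positive solutions, for an open set of periodic substrates. In particular, there are substrates with stable time-periodic flows and substrates with strange attractors. The proof reduces the equation to a chain of pools separated by thin ridges, and then tunes the chain by means of Euclid's algorithm. We also show that on the whole line a localised obstacle can destabilise the flat film, as well as the accumulation profiles constructed by Cuesta and Vel\'azquez.
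\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the long time behaviour of the positive solutions of
\begin{equation}\label{TF}
h_t+\big(h^3(h_{xxx}+Q(x))\big)_x=0\,.
\end{equation}
This is the lubrication model for a viscous film of thickness $h$ that moves, without inertia or slip, over a fixed substrate. The function $Q$ collects the tangential component of gravity and the capillary force due to the curvature of the substrate, see \cite{CV1}. For a vertical wall with profile $S$ one has $Q=1+S'''$, see \cite{KBH}, and the position $v=h+S$ of the free surface satisfies
\begin{equation}\label{TFv}
v_t+\big((v-S)^3(1+v_{xxx})\big)_x=0\,.
\end{equation}
The steady solutions of (\ref{TF}) with unit flux solve
\begin{equation}\label{steady}
(H'''+Q)H^3=1\,.
\end{equation}
Cuesta and Vel\'azquez \cite{CV2} proved that for $Q=x^2+a$ this equation has a solution with $H\sim|x|^{-2/3}$ as $|x|\to\infty$. It represents the accumulation of fluid near a stagnation point. Whether profiles of this kind are observed depends on a more basic question: does a film that is driven steadily over a fixed substrate settle to a steady flow?

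There are good reasons to expect that it does. The equation has no anti-diffusive term, and a monotonicity identity shows that a steady state is determined by its flux (see Section~\ref{sec:line}). Kalliadasis and Homsy \cite{KH} found numerically that the capillary ridges created by topography are stable. Davis and Troian \cite{DT} found only stable eigenvalues, and almost no transient growth, for trenches and elevations, whatever their size and steepness. The known instabilities of related flows use some further ingredient. This may be inertia \cite{TBP}, a stratified viscosity \cite{GDR}, or the additional terms present on a rotating cylinder, where Hopf bifurcations have been established in \cite{KLV}. We know of no earlier example of an unstable positive steady state of (\ref{TF}), or of a non-trivial time-periodic solution.

We shall show that the answer is negative, and that any robust finite dimensional behaviour is possible. Let $\T=\R/\mathbb Z$ and
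\[
\HH=\Big\{v\in H^1(\T):\ \int v\,dx=0\Big\}\,,\qquad
\langle v,z\rangle=\int v_xz_x\,dx\,,\qquad \|v\|^2=\langle v,v\rangle\,.
\]
Working in $\HH$ fixes the volume of liquid, which equals $-\int S\,dx$. Our main result is the following.

\begin{theorem}\label{Main}
Let $X$ be a smooth vector field on a compact manifold $\M$ without boundary, let $r\ge1$ be an integer and let $\eta>0$. There are a constant $c>0$ and a non-empty set $\mathcal S\subset C^\infty(\T)$, open in the supremum norm, with the following property. For every $S\in\mathcal S$ there are a $C^{r+1}$ embedding $\iota:\M\to\HH$ and a vector field $\widetilde X$ on $\M$, with flow $\psi^t$ and with $\|\widetilde X-X\|_{C^r}<\eta$, such that:
\begin{enumerate}
\item[(i)] For every $p\in\M$, the function $v(t)=\iota(\psi^{ct}p)$ is a solution of (\ref{TFv}) with $v>S$.
\item[(ii)] Every solution of (\ref{TFv}) that starts in some neighbourhood of $\iota(\M)$ in $\HH$ exists for all $t\geq0$, satisfies $v>S$, and for some $p\in\M$
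\[
\|v(t)-\iota(\psi^{ct}p)\|\le Ce^{-ct}\dist\big(v(0),\iota(\M)\big)\,,\qquad t\ge0\,.
\]
\end{enumerate}
\end{theorem}

By (ii), every attractor of $\widetilde X$ is an attractor of (\ref{TFv}). Hence there are open sets of substrates with any prescribed number of stable steady flows of the same volume, or of stable time-periodic flows. Taking for $X$ an Anosov field, or one with a hyperbolic strange attractor, we obtain open sets of substrates on which an open set of films is attracted to a chaotic set. Its dimension can be as large as we wish.

The papers \cite{CV2}, \cite{DT} and \cite{KH} deal with an isolated feature on an infinite substrate. Stability fails there too.

\begin{theorem}\label{Line}
Let $H_0$ be a smooth, positive and bounded solution of (\ref{steady}) on $\R$ with $Q=Q_0$, such that $(1/H_0)'$ is bounded above. For every open interval $I$ there is $S\in C_c^\infty(I)$ such that (\ref{steady}) with $Q=Q_0+S'''$ has a positive solution $H$, equal to $H_0$ outside $I$, which is linearly unstable. Namely, the linearised equation
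\begin{equation}\label{lin}
u_t+\big(H^3u_{xxx}+3u/H\big)_x=0
\end{equation}
has a solution $e^{\lambda t}u(x)$ with $\lambda>0$ and $0\ne u\in H^1(\R)$.

The hypotheses hold for the profiles of \cite{CV2}, for every $a\in\R$. They also hold for the flat film $Q_0=H_0=1$, and in that case $H$ is the only positive steady state that tends to $1$ as $|x|\to\infty$.
\end{theorem}

The substrates in both theorems have narrow ridges, so there is no conflict with the computations quoted above. The results concern the lubrication model and not the Stokes equations. They also leave open the stability of the profile of \cite{CV2} when $Q$ is exactly $x^2+a$.

We now outline the proof of Theorem~\ref{Main}. Suppose that the substrate looks like a comb, with deep trenches separated by thin ridges. The liquid in each trench is then almost at rest, and (\ref{TFv}) reduces to a system of ODEs for the volumes of these pools. In a further limit the system becomes
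\begin{equation}\label{introchain}
\frac{d}{dt}f_i(\theta_i)=j_{i-1}-j_i\,,\qquad j_i=k_i(\theta_i+\theta_{i+1})\,,
\end{equation}
with arbitrary constants $k_i>0$ and arbitrary increasing functions $f_i$. Here $f_i(\theta_i)$ is the excess volume of the $i$th pool. The sign in $j_i$ is the source of the instability. A pool that fills up lifts the free surface over the ridge that feeds it, and so it receives more liquid.

A chain (\ref{introchain}) with closed ends is equivalent to a single scalar ODE of high order. Its linear part is governed by a continued fraction. We use this to find a chain with a zero eigenvalue of any given multiplicity, whose other eigenvalues are stable, and for which the $f_i$ control all the nonlinear terms of low order. A rescaling then produces enough scalar equations to contain every flow. Most of the care goes into the signs, since every mode that is discarded in one of these limits has to be stable.

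The paper is organised as follows. Section~\ref{sec:prel} recalls the results on invariant manifolds that we need, and reformulates the problem for the comb. In Section~\ref{sec:chains} we analyse the chains (\ref{introchain}), and in Section~\ref{sec:comb} we obtain them from combs. In Section~\ref{sec:conv} we justify the reduction of (\ref{TFv}) and finish the proof of Theorem~\ref{Main}. Section~\ref{sec:line}, which can be read independently, contains the proof of Theorem~\ref{Line}. Scalar equations are treated in Appendix~\ref{app}.

Finally, we mention earlier work on which the method draws. The realisation of arbitrary vector fields on invariant manifolds of parabolic equations was developed by Pol\'a\v cik and others, see \cite{Pol} and \cite{Vak}. A result of this type for the Euler equations on manifolds of high dimension is in \cite{TdL}. By contrast, scalar reaction-diffusion equations on the circle obey a Poincar\'e--Bendixson theorem \cite{FMP}. For second order equations, the use of a large diffusivity with narrow bottlenecks to obtain a system of ODEs goes back to Fusco \cite{Fus}, see also \cite{CP}. The continued fraction in Section~\ref{sec:chains} is the one of Cauer's synthesis of ladder networks \cite{Cau}. The appendix combines the embedding argument of \cite{Aey} and \cite{Tak} with stabilisation by a controllability Gramian, as in \cite{IMK}.

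\section{Preliminaries}\label{sec:prel}

\subsection{A summary of results on invariant manifolds}

We fix a Riemannian metric on $\M$, and we may assume that $\dim\M\geq1$.

\begin{definition}\label{def}
Let $V$ be a smooth vector field on an open subset of a finite dimensional space. We say that $V$ \emph{carries} $X$, with parameters $(r,\eta,\omega)$, if there is a $C^{r+1}$ embedding $\iota$ of $\M$ with invariant image such that
\[
\|\iota^*V-X\|_{C^r}<\eta\,,
\]
and the linearised flow on the normal bundle of $\iota(\M)$ (the quotient by the tangent bundle) has norm $O(e^{-\omega't})$ as $t\to\infty$, for some $\omega'>\omega$.

A class of systems is \emph{universal} if, for all $\M$, $X$, $r$, $\eta$ and $\omega$, a positive multiple of one of its vector fields carries $X$.
\end{definition}

We always take $\eta\le1$ and $\omega\ge1+(r+1)K$. Here $K$ is such that the flows of all fields within $C^1$ distance $1$ of $X$ have Lipschitz constants at most $e^{K|t|}$. Then $\iota(\M)$ is $(r+1)$-normally hyperbolic, and the \emph{persistence theorem} applies (\cite{Fen1}, \cite[Theorem 4.1]{HPS}). It states that a vector field sufficiently $C^{r+1}$ close to $V$, or a diffeomorphism sufficiently $C^{r+1}$ close to its time-one map, has an invariant manifold given by an embedding $C^{r+1}$ close to $\iota$. The normal contraction persists with uniform constants, after an arbitrarily small decrease of $\omega'$.

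\begin{lemma}\label{Fen}
Suppose that $V$ carries $X$. Consider the systems
\begin{equation}\label{slowfast}
\dot z=A_\eps(z,y)\,,\qquad \nu_\eps\,\dot y=B_\eps(z,y)\,,\qquad \nu_\eps\to0^+\ \mbox{as}\ \eps\to0\,,
\end{equation}
where the variable $y$ may be absent. Let $\sigma$ be a smooth function defined near $\iota(\M)$. Suppose that near its graph $A_\eps\to A_0$ and $B_\eps\to B_0$ with all derivatives, and that on its graph $A_0=V$, $B_0=0$ and all the eigenvalues of $\partial_yB_0$ have negative real part. Then (\ref{slowfast}) carries $X$, with the same parameters, for small $\eps$.
\end{lemma}

\begin{proof}
By Fenichel's slow manifold theorem \cite{Fen2}, (\ref{slowfast}) has a locally invariant graph $y=\sigma_\eps(z)$ with $\sigma_\eps\to\sigma$ in $C^{r+2}$. Its normal rate of contraction is at least of order $1/\nu_\eps$. The field $A_\eps(z,\sigma_\eps(z))$ induced on the graph tends to $V$ in $C^{r+2}$, and we apply the persistence theorem to it.
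\end{proof}

\subsection{A dynamical systems approach}\label{sec:DS}

Fix finitely many cyclically ordered points $x_l\in\T$, which will be the positions of the ridges. Let $\PP\subset\HH$ be the space of functions $u$ such that
\[
u_{xxx}=\sum_lF_l\,\delta_{x_l}\,,\qquad \sum_lF_l=0\,.
\]
These functions are $C^1$ and piecewise quadratic. If $\zeta=W_x\in\HH$, then $\langle u,\zeta\rangle=\sum_lF_lW(x_l)$. Therefore
\begin{equation}\label{perp}
\PP^\perp=\{W_x:\ W\in H^2(\T)\,,\ W(x_l)=0\ \mbox{for all}\ l\}\,.
\end{equation}
It follows that the volumes $m_l=\int_{x_l}^{x_{l+1}}u\,dx$, subject to $\sum_l m_l=0$, are coordinates on $\PP$. A \emph{comb system} is a system
\begin{equation}\label{comb}
\dot m_l=j_l-j_{l+1}\,,\qquad
j_l=\Big(1+\frac{u(x_l)}{b_l}\Big)^3\Big(1+\frac{F_l}{\Lambda_l}\Big)\,,
\end{equation}
on the subset of $\PP$ where $u(x_l)>-b_l$ for all $l$. The constants $b_l$ and $\Lambda_l$ are positive, and $\sum_l\Lambda_l=1$. They are the thickness and the pressure drop at the $l$th ridge in a reference steady flow, and $u$ is the displacement of the free surface. The finite dimensional part of Theorem~\ref{Main} is the following.

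\begin{theorem}\label{combuniv}
The comb systems form a universal class.
\end{theorem}

In proving this we may use any period and any positive $\Lambda_l$. Indeed, a dilation of $x$ only multiplies the $\Lambda_l$ and the time by constants, and (\ref{comb}) is unchanged if $u$, $b_l$ and $\Lambda_l$ are multiplied by the same positive number.

\section{Analysis of the chains of pools}\label{sec:chains}

By a \emph{chain} we mean a system
\begin{equation}\label{chain}
\frac{d}{dt}f_i(\theta_i)=j_{i-1}-j_i\quad(0\le i\le N)\,,\qquad
j_i=k_i(\theta_i+\theta_{i+1})\quad(0\le i<N)\,,
\end{equation}
with $j_{-1}=j_N=0$, restricted to $\sum_if_i(\theta_i)=0$ and $|\theta_i|<\theta_*$. We require that $k_i>0$, and that the $f_i$ be smooth on $[-\theta_*,\theta_*]$ with $f_i(0)=0$ and $f_i'>0$. The aim of this section is to prove:

\begin{proposition}\label{chainuniv}
The chains form a universal class.
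\end{proposition}

We number the pools from the downstream end and set
\[
y_i=(-1)^i\theta_{N-i}\,,\qquad w_i=\sum_{l\ge N-i}f_l(\theta_l)\,,\qquad R_i=\frac{(-1)^i}{k_{N-i}}\,.
\]
Fix $n\ge2$, and take $f_{N-i}((-1)^iy)=c_iy+\sum_{k=2}^{n+1}\gamma_{ik}y^k$. With $w_{-1}=0$, the system (\ref{chain}) becomes
\begin{equation}\label{ladder}
y_i=y_{i-1}+R_i\dot w_{i-1}\quad(i\geq1)\,,\qquad
w_i=w_{i-1}+c_iy_i+\sum_{k=2}^{n+1}\gamma_{ik}y_i^k\quad(i\geq0)\,,
\end{equation}
together with $w_N=0$. For small $\theta_*$, the only restriction on the coefficients is
\begin{equation}\label{adm}
(-1)^ic_i>0\,,\qquad(-1)^iR_i>0\,.
\end{equation}

Starting from $y_0=y$, the recursion (\ref{ladder}) expresses $y_i$ and $w_i$ as polynomials in $y,\dot y,\dots,y^{(i)}$. We denote the polynomial $w_N$ by $\mathcal E[y]$. With $D=d/dt$, the linear parts of $w_i$ and $y_i$ are $P_i(D)y$ and $T_i(D)y$, where
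\begin{equation}\label{rec}
T_0=1\,,\quad P_0=c_0\,,\qquad T_i=T_{i-1}+R_i\lambda P_{i-1}\,,\quad P_i=P_{i-1}+c_iT_i\,.
\end{equation}
We call any sequence $(c_0,R_1,c_1,\dots,R_N,c_N)$ of non-zero numbers a \emph{ladder} of length $N$. It is \emph{admissible} if (\ref{adm}) holds. For every ladder $\deg P_i=\deg T_i=i$. Hence $(y,\dots,y^{(N)})\mapsto(y_0,\dots,y_N)$ is a local diffeomorphism at the origin, and near the origin the chain is equivalent to the equation $\mathcal E[y]=0$, of order $N$.

We need three lemmas on ladders. Let $\mathcal A_N$ be the affine space of pairs $(P,T)$ of real polynomials of degree at most $N$ with $T(0)=1$.

\begin{lemma}\label{Euclid}
The map that sends a ladder to $(P_N,T_N)$ is a bijection onto a Zariski open subset $\Omega_N$ of $\mathcal A_N$. Its inverse is rational, without singularities on $\Omega_N$.
\end{lemma}

\begin{proof}
We run (\ref{rec}) backwards. The number $c_i$ is the quotient of the coefficients of $\lambda^i$ in $P_i$ and $T_i$, and it determines $P_{i-1}$. The number $R_i$ is the quotient of the coefficients of $\lambda^i$ in $T_i$ and $\lambda P_{i-1}$, and it determines $T_{i-1}$. The set $\Omega_N$ is the one where none of these coefficients vanishes. The process ends with $T_0=T(0)=1$.
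\end{proof}

We say that a polynomial is \emph{stable} if all its roots have negative real part.

\begin{lemma}\label{nilp}
For every $N\ge n$ there is an admissible ladder with $P_N=\lambda^nB(\lambda)$ and $B$ stable.
\end{lemma}

\begin{proof}
For $N=n$ we take in (\ref{chain})
\[
f_i(\theta)=\binom ni\theta\,,\qquad k_i=(n-i)\binom ni=(i+1)\binom n{i+1}\,.
\]
In terms of $m_i=f_i(\theta_i)$, the fluxes are $j_i=(n-i)m_i+(i+1)m_{i+1}$. Thus $m(z)=\sum_i m_iz^i$ satisfies
\[
\dot m=n(z-1)m-(z-1)^2\partial_zm\,.
\]
The operator on the right sends $(z-1)^p$ to $(n-p)(z-1)^{p+1}$, so it is nilpotent on polynomials of degree at most $n$. Every root $\lambda$ of $P_n$ is an eigenvalue, because $y_i=T_i(\lambda)e^{\lambda t}$ then solves the chain. Hence $P_n$ is a multiple of $\lambda^n$.

Suppose now that $(P,T)\in\Omega_N$ has the required properties. Let $E$ be the Taylor polynomial of degree $n-1$ of $T/(1+\lambda)$ at $0$, and let $c$ be a small number of sign $(-1)^{N+1}$. By Lemma~\ref{Euclid}, the pair $(P-cE,T)$ comes from an admissible ladder. We append to it $R_{N+1}=1/c$ and $c_{N+1}=c$, which gives
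\[
P_{N+1}=(1+\lambda)(P-cE)+cT\,.
\]
This polynomial is divisible by $\lambda^n$. As $c\to0$ it tends to $(1+\lambda)P$, which has the same degree. So $P_{N+1}/\lambda^n$ is stable for small $c$.
\end{proof}

Let $\mathcal Z_k$ be the algebra of symmetric polynomials in $\lambda_1,\dots,\lambda_k$, modulo terms of degree at least $n$. For a polynomial $T$ we set
\[
\Pi_k[T]=T(\lambda_1+\dots+\lambda_k)\,T(\lambda_1)\cdots T(\lambda_k)\in\mathcal Z_k\,.
\]
This depends only on $T$ modulo $\lambda^n$. We say that a ladder is \emph{rich} if $\Pi_k[T_0],\dots,\Pi_k[T_N]$ span $\mathcal Z_k$ for every $2\le k\le n+1$.

\begin{lemma}\label{rich}
For some $N>n$ there is a rich admissible ladder with $P_N=\lambda^nB(\lambda)$ and $B$ stable.
\end{lemma}

\begin{proof}
First, the $\Pi_k[T]$ with $T(0)=1$ span $\mathcal Z_k$. Indeed, their span is a subalgebra containing $1$, since $\Pi_k[T]\Pi_k[\widetilde T]=\Pi_k[T\widetilde T]$. Differentiating $\Pi_k[1+s\lambda^m]$ at $s=0$, we see that it contains $p_m+p_1^m$ for all $m\geq1$, where $p_m=\lambda_1^m+\dots+\lambda_k^m$. So it contains $p_1$, then every $p_m$, and these generate $\mathcal Z_k$. As $\mathcal Z_k$ is finite dimensional, finitely many $T$ suffice for all $k\le n+1$, and they can be taken from any dense set.

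Next we build a rich ladder with $\lambda^n\mid P_N$, ignoring the signs. A ladder acts on the pair $(0,1)$ by applying alternately the maps
\[
(P,T)\mapsto(P+cT,T)\,,\qquad(P,T)\mapsto(P,T+R\lambda P)\,.
\]
Each of these two families is a one-parameter group, and acts on pairs modulo $\lambda^n$. Let $(P,T)\in\Omega_n$, with ladder $(c_0,\dots,c_n)$. Suppose that its truncation to degree $n-1$ belongs to $\Omega_{n-1}$, with ladder $(c_0',\dots,c_{n-1}')$, and that $c_n\ne c'_{n-1}$. These conditions hold on a dense subset of $\mathcal A_n$, because $c_n$ is the quotient of the two coefficients that are removed by the truncation. The ladder
\[
(c_0,R_1,\dots,R_n,\ c_n-c'_{n-1},\ -R'_{n-1},\dots,-R_1',-c_0')
\]
has $T_n=T$, and it takes $(0,1)$ back to $(0,1)$ modulo $\lambda^n$. We can join any number of such ladders by inserting $R=1$ between them, since the second map fixes $(0,1)$. With the finitely many $T$ of the first step, we obtain a rich ladder of some length $N>n$ with $\lambda^n\mid P_N$.

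Finally, consider the affine subspace of $\mathcal A_N$ on which $\lambda^n\mid P$. By Lemma~\ref{Euclid}, the rich ladders form a Zariski open subset of it. We have just seen that this subset is not empty, so it is dense. The admissible ladders with $P/\lambda^n$ stable form an open subset in the usual topology, which is not empty by Lemma~\ref{nilp}. The two subsets therefore meet.
\end{proof}

We give $y^{(a)}$ the \emph{weight} $a+1$. The weight of a monomial is the sum of the weights of its factors.

\begin{proof}[Proof of Proposition~\ref{chainuniv}]
By Proposition~\ref{scalar} in the appendix, $X$ is carried by an equation
\begin{equation}\label{scal}
Y^{(n)}=F(Y,\dots,Y^{(n-1)})\,,
\end{equation}
where $n\geq2$ and $F$ is a polynomial whose monomials have weights between $1$ and $n$. Consider the map that sends the parameters $(c,R,\gamma)$ to the part of $\mathcal E$ of weight at most $n+1$. It takes values in the span of the monomials of weights $1,\dots,n+1$. We claim that it is a submersion at the point given by the ladder of Lemma~\ref{rich} and $\gamma=0$.

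When $\gamma=0$ we have $\mathcal E=P_N(D)y$. By Lemma~\ref{Euclid}, the variations of $(c,R)$ give all the linear terms. For the other terms, write
\[
\begin{pmatrix}P_N\\T_N\end{pmatrix}=\begin{pmatrix}A_i&*\\ \widehat A_i&*\end{pmatrix}\begin{pmatrix}P_i\\T_i\end{pmatrix}\,,
\]
where the matrix is the product of the steps of (\ref{rec}) that come after $c_i$. It has determinant one, so $T_i=A_iT_N-\widehat A_iP_N$. Hence $A_i\equiv T_i/T_N$ modulo $\lambda^n$. By (\ref{ladder}),
\begin{equation}\label{var}
\frac{\partial\mathcal E}{\partial\gamma_{ik}}\Big|_{\gamma=0}=A_i(D)\big[(T_i(D)y)^k\big]\,.
\end{equation}
We identify $y^{(a_1)}\cdots y^{(a_k)}$ with the symmetrisation of $\lambda_1^{a_1}\cdots\lambda_k^{a_k}$. Then $D$ acts as multiplication by $\lambda_1+\dots+\lambda_k$, and the class of (\ref{var}) in $\mathcal Z_k$ is $\Pi_k[T_i]/T_N(\lambda_1+\dots+\lambda_k)$. The denominator is a unit that does not depend on $i$, so these classes span $\mathcal Z_k$. A monomial of degree $k\ge2$ and weight at most $n+1$ has $k\le n+1$ and $a_1+\dots+a_k<n$. This proves the claim.

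By the implicit function theorem, we can let the parameters depend smoothly on a small $\delta$, starting from the above point at $\delta=0$, in such a way that
\[
\mathcal E[y]=B(0)\Big[y^{(n)}-\delta^{n+1}F\Big(\frac y\delta,\dots,\frac{y^{(n-1)}}{\delta^n}\Big)\Big]+\mbox{terms of weight at least }n+2\,.
\]
Here we use that each monomial of $F$ acquires a positive power of $\delta$. The conditions (\ref{adm}) still hold. Now we set $\tau=\delta t$ and
\[
y^{(a)}=\delta^{a+1}Y_a\quad(0\le a<n)\,,\qquad y^{(n+a)}=\delta^{n+1}V_a\quad(0\le a\le N-n)\,.
\]
Every nonlinear monomial of weight at least $n+2$ becomes divisible by $\delta^{n+2}$. This is clear if it involves only derivatives of order less than $n$. Otherwise one factor contributes $\delta^{n+1}$ and another contributes at least $\delta$. Writing $B=\sum_a B_a\lambda^a$ and $Y_n=V_0$, the equation $\mathcal E=0$ becomes
\[
\frac{dY_a}{d\tau}=Y_{a+1}\quad(a<n)\,,\qquad
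\delta\frac{dV_a}{d\tau}=V_{a+1}\quad(a<N-n)\,,\qquad
\sum_aB_aV_a=B_0F(Y)+O(\delta)\,,
\]
where the last relation determines $V_{N-n}$. At $\delta=0$ the fast system has the equilibrium $V=(F(Y),0,\dots,0)$, and its eigenvalues are the roots of $B$. The slow system is (\ref{scal}). The result follows from Lemma~\ref{Fen}.
\end{proof}

\section{Analysis of the comb systems}\label{sec:comb}

In this section we prove Theorem~\ref{combuniv}. We pass through an intermediate class. Let
\[
g_\beta(\theta)=(1+\beta\theta)^{-3}-1\,,\qquad G_i=\alpha_i\,g_{\beta_i}\,,
\]
and consider, for a finite cyclic family of indices $i$, the system
\begin{equation}\label{pools}
C_i\dot\theta_i=j_{i-1}-j_i\,,\qquad
j_i=k_i\big(\theta_i-G_i(\theta_i)+\theta_{i+1}+G_{i+1}(\theta_{i+1})\big)\,,
\end{equation}
restricted to $\sum_i C_i\theta_i=0$ and $1+\beta_i\theta_i>0$.

\subsection{Merging of pools}

\begin{lemma}\label{poolsuniv}
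The systems (\ref{pools}) with $C_i,k_i,\alpha_i,\beta_i>0$ form a universal class.
\end{lemma}

\begin{proof}
By Lemma~\ref{Fen} we may allow some of the $k_i$ and $\alpha_i$ to vanish. In particular we may cut the cycle.

It is convenient to consider more general pools. Such a pool has an \emph{entry slope} $\theta$, a volume $f(\theta)$ with $f'\ne0$, and an \emph{exit slope} $\Gamma(\theta)$. The flux from a pool $(f_1,\Gamma_1)$ to the next one $(f_2,\Gamma_2)$ is $k(\Gamma_1(\theta_1)+\theta_2)$. A pool of (\ref{pools}) with small $\alpha$ has this form if we take $\theta_i+G_i(\theta_i)$ as its new variable $\theta$. Then
\begin{equation}\label{onepool}
f(\theta)=C\big(\theta-G(\theta)\big)+O(\alpha^2)\,,\qquad\Gamma(\theta)=\theta-2G(\theta)+O(\alpha^2)\,.
\end{equation}

Let the conductance $k$ between two pools tend to infinity. The sum of their volumes is a slow variable, and the first volume is a fast one. In the limit $\theta_2=-\Gamma_1(\theta_1)$, and the two pools act as a single one with
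\[
f(\theta)=f_1(\theta)+f_2(-\Gamma_1(\theta))\,,\qquad\Gamma(\theta)=\Gamma_2(-\Gamma_1(\theta))\,.
\]
The eigenvalue of the fast equation is
\[
-\frac{\Gamma_1'}{f_1'}+\frac1{f_2'}=\frac{f'}{f_1'f_2'}\,.
\]
Thus, if $f_2'>0$, Lemma~\ref{Fen} applies to the merger provided that $f'$ and $f_1'$ have opposite signs.

Take a chain (\ref{chain}) that carries $X$, and let $f$ be one of its volume functions. By Lemma~\ref{Fen} we may assume that
\[
f(\theta)=\sum_{p=1}^qe_p\,g_{\beta_p}(-\theta)\,,\qquad e_p\ne0\,,\quad0<\beta_p<\frac1{2\theta_*}\,.
\]
Indeed, the closed span of these functions in $C^\infty([-\theta_*,\theta_*])$ contains their derivatives with respect to $\beta$ at $\beta=0$. So it contains $\theta^k$ for all $k\ge1$, and hence every smooth function that vanishes at $0$.

We replace the pool $f$ by a block of $2q+1$ pools of the type (\ref{pools}). Let
\[
\sigma_0=\sigma_{2q+1}=0\,,\qquad\sigma_{2p-1}=2\,,\quad\sigma_{2p}=2+\operatorname{sgn}e_p\quad(1\le p\le q)\,,\qquad C_i=\sigma_{i-1}+\sigma_i\,.
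\]
The pool $2p$ has $G=\eps|e_p|g_{\beta_p}$. The odd pools have $\alpha=0$ and a small $\beta$. We merge the pools one at a time, starting upstream, and we let $(f^{[i]},\Gamma^{[i]})$ describe the first $i$ of them. By (\ref{onepool}),
\[
f^{[i]}(\theta)=(-1)^{i-1}\sigma_i\theta+O(\eps)\,,\qquad\Gamma^{[i]}(\theta)=(-1)^{i-1}\theta+O(\eps)\,.
\]
For $i=2q+1$ we need the next order. The pool $2p$ has entry slope $-\theta+O(\eps)$. Its nonlinearity changes its own volume by $-C_{2p}G(-\theta)$, and the entry slope of the next pool by $2G(-\theta)$. The latter changes the total volume of the following pools by
\[
2G(-\theta)\sum_{l>2p}(-1)^{l-1}C_l=2\sigma_{2p}G(-\theta)\,.
\]
The net change is $(\sigma_{2p}-\sigma_{2p-1})G(-\theta)=\eps e_pg_{\beta_p}(-\theta)$. Therefore, with all derivatives,
\[
f^{[2q+1]}=\eps f+O(\eps^2)\,,\qquad\Gamma^{[2q+1]}(\theta)=\theta+O(\eps)\,.
\]
Since $f'>0$, the derivatives of $f^{[1]},\dots,f^{[2q+1]}$ alternate in sign for small $\eps$. So every merger is stable.

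We do this for each pool of the chain, and we join the blocks with the conductances $\eps k_i$. In terms of the volumes divided by $\eps$, the fully merged system tends to (\ref{chain}) as $\eps\to0$. It therefore carries $X$ for some $\eps>0$. We then undo the mergers in reverse order, applying Lemma~\ref{Fen} each time.
\end{proof}

\subsection{Proof of Theorem~\ref{combuniv}}

Take a system (\ref{pools}), with positive parameters, that carries $X$. We divide a circle into consecutive intervals $[z_{i-1},z_i]$ of lengths $L_i=\sqrt{6C_i}$, with midpoints $\bar z_i$. For each $i$ we place three ridges:
\[
\begin{array}{c|ccc}
\mbox{position}&\bar z_i&z_i-\eps&z_i\\ \hline
b&L_i/(4\beta_i)&\eps^{-3}&3\eps^{-1}\\
\Lambda&8\alpha_i/L_i&\eps^{-3}/k_i&\eps^{-3}
\end{array}
\]
We multiply the vector field (\ref{comb}) by $\eps^{-2}$. For a suitable primitive $w$ of $u$, the system reads $\eps^2\dot w(x_l)=1-j_l$. Let $W_i=w(z_i-\eps)$. We use on $\PP$ the coordinates
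\[
\theta_i=\frac{W_i-W_{i-1}}{C_i}\,,\qquad U_i=\frac{w(z_i)-W_i}\eps\,,\qquad Z_i=w(\bar z_i)-\frac{W_{i-1}+W_i}2\,.
\]

We first describe $u$ for small $\eps$. Let $\Delta_l=x_{l+1}-x_l$, let $\bar u_l=m_l/\Delta_l$ and let $u_l'=u_x(x_l)$. The continuity of $u$ at the ridges is equivalent to the spline equations
\[
\Delta_{l-1}u'_{l-1}+2(\Delta_{l-1}+\Delta_l)u_l'+\Delta_lu'_{l+1}=6(\bar u_l-\bar u_{l-1})\,,
\]
and we have
\[
u(x_l)=\bar u_l-\frac{\Delta_l}6(2u_l'+u'_{l+1})\,,\qquad
F_l=\frac{u'_{l+1}-u_l'}{\Delta_l}-\frac{u_l'-u'_{l-1}}{\Delta_{l-1}}\,.
\]
No two consecutive gaps vanish at $\eps=0$, so the spline equations remain strictly diagonally dominant there. Hence the $u_l'$ are linear in $(\theta,U,Z)$, with coefficients that are smooth in $\eps$ up to $\eps=0$. Let $u^0$ be the function obtained at $\eps=0$. It is continuous and piecewise quadratic, it is $C^1$ at $\bar z_i$, and $u^0(z_i)=U_i$. Let $J_i$ be the jump of $u^0_x$ at $z_i$, and let $\bar F_i$ be the jump of $u^0_{xx}$ at $\bar z_i$. Then $\eps F=J_i+O(\eps)$ at the ridge $z_i-\eps$, and $\eps F=-J_i+O(\eps)$ at the ridge $z_i$. Consequently $j-1$ equals $\eps^2k_iJ_i+O(\eps^3)$ at the first of them, and $\eps U_i+O(\eps^2)$ at the second. The comb system becomes
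\begin{align*}
C_i\dot\theta_i&=k_{i-1}J_{i-1}-k_iJ_i+O(\eps)\,,\\
\eps^2\dot U_i&=-U_i+O(\eps)\,,\\
\eps^2\dot Z_i&=1-\Big(1+\frac{4\beta_iu^0(\bar z_i)}{L_i}\Big)^3\Big(1+\frac{L_i\bar F_i}{8\alpha_i}\Big)+O(\eps)\,,
\end{align*}
where the errors are $O(\eps)$ with all derivatives on bounded sets.

When $U=0$ we have, on the $i$th interval and with $\xi=x-\bar z_i$,
\[
u^0=\frac{\theta_i}{L_i}\Big(\frac{L_i^2}4-\xi^2\Big)+\frac{\bar F_i}4\,\xi\Big(|\xi|-\frac{L_i}2\Big)\,,\qquad Z_i=\frac{L_i^3\bar F_i}{192}\,.
\]
In particular $u^0(\bar z_i)=L_i\theta_i/4$ does not depend on $Z$. The fast system thus has the equilibrium $U=0$, $L_i\bar F_i/8=G_i(\theta_i)$. Its Jacobian is triangular, with the negative eigenvalues $-1$ and $-24(1+\beta_i\theta_i)^3/(\alpha_iL_i^2)$. At this equilibrium, $u^0_x$ equals $\theta_i+G_i(\theta_i)$ at the left end of the interval and $-\theta_i+G_i(\theta_i)$ at the right end. Hence
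\[
J_i=\theta_i-G_i(\theta_i)+\theta_{i+1}+G_{i+1}(\theta_{i+1})\,,
\]
and the slow system is (\ref{pools}). By Lemma~\ref{Fen}, the comb carries $X$ for small $\eps$. \qed

\section{Convergence to the comb system}\label{sec:conv}

In this section we finish the proof of Theorem~\ref{Main}. By Theorem~\ref{combuniv} there is a comb whose vector field, multiplied by some $\kappa>0$, carries $X$. It is fixed from now on. We denote this multiple by $V$, its flow by $\varphi^\tau$ and the embedding by $\iota_0$. We include the factor $\kappa$ in the fluxes $j_l$. Let $\pi$ be the orthogonal projection of $\HH$ onto $\PP$.

Let $v^0\in\HH$ solve $1+v^0_{xxx}=\sum_l\Lambda_l\delta_{x_l}$, and set $s_l=v^0(x_l)-b_l$ and $a_l=b_l^3\Lambda_l/\kappa$. Then
\begin{equation}\label{jl}
j_l=\big(v^0(x_l)+u(x_l)-s_l\big)^3\,\frac{\Lambda_l+F_l}{a_l}\,.
\end{equation}
For a new small parameter $\eps$, let $I_l=[x_l,x_l+\eps a_l]$, and let $I_l'$ be the closed $\eps^2$-neighbourhood of $I_l$. Let $\mathcal S_\eps$ be the set of all $S\in C^\infty(\T)$ such that
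\[
|S-s_l|<\eps\ \mbox{ on }I_l\,,\qquad S<s_l+\eps\ \mbox{ on }I_l'\,,\qquad S<-1/\eps\ \mbox{ on }\overline{\T\setminus\textstyle\bigcup_lI_l'}\,.
\]
This set is non-empty and open in the supremum norm. In the time $\tau=t/\eps$, (\ref{TFv}) reads
\begin{equation}\label{pde}
v_\tau+j_x=0\,,\qquad j=M(v)\,q\,,\qquad M(v)=\eps(v-S)^3\,,\qquad q=1+v_{xxx}\,.
\end{equation}

We use solutions in $L^2_\tau H^3\cap H^1_\tau H^{-1}\subset C_\tau H^1$. For fixed $S$ and data in $\HH$ with $v>S$, the local theory is standard. The equation is a polynomial map from this space to $L^2_\tau H^{-1}$. Its principal part is coercive for the inner product of $\HH$, so Lions' theorem \cite[Chapter 3]{LM} solves the linearised problems. The contraction principle and the implicit function theorem then give a unique solution, which depends smoothly on the data. It continues as long as $\|v\|$ is bounded and $v-S$ is bounded away from zero. We denote by $v^0+\Phi^\tau(u)$ the solution with initial value $v^0+u$.

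\subsection{The approximation result}

\begin{proposition}\label{conv}
There are a neighbourhood $\mathcal U_0$ of $\iota_0(\M)$ in $\PP$ and a ball $\mathcal B$ around $0$ in $\PP^\perp$ with the following properties, uniformly for small $\eps$ and $S\in\mathcal S_\eps$. For $0\le\tau\le3$ the map $\Phi^\tau$ is defined on $\mathcal U=\mathcal U_0+\mathcal B$ and has bounded derivative. Moreover, for every $k$,
\[
\Phi^\tau(u)-\varphi^\tau(\pi u)\to0\quad\mbox{in}\quad C^k([1,2]\times\mathcal U;\HH)\quad\mbox{as}\quad\eps\to0\,.
\]
\end{proposition}

\begin{proof}
All constants and all $o(1)$ terms below are uniform in $S\in\mathcal S_\eps$ and $u\in\mathcal U$. We choose $\mathcal U_0$ so that its forward orbit under $\varphi^\tau$ stays in a compact subset of the domain of $V$. Let $\mu=\eps(1+|S|)^3$ and $\|f\|_\mu^2=\int\mu f^2dx$. We have
\begin{equation}\label{mu}
\int_{I_l}\frac{dx}\mu\le C\,,\qquad\int_{I_l'\setminus I_l}\frac{dx}\mu\le2\eps\,,\qquad\frac1\mu\le\eps^2\ \mbox{ outside }\textstyle\bigcup_lI_l'\,.
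\end{equation}
If $\|v\|\le C$ and $v(x_l)-s_l\ge1/C$ for all $l$, then $v-S$ is comparable to $1+|S|$ for small $\eps$, by the H\"older continuity of $v$. For such $v$,
\begin{equation}\label{mob}
M(v)\ge\mu/C\,,\qquad|\partial_v^kM(v)|\le C\mu\quad(k\ge0)\,.
\end{equation}

\emph{Step 1: an approximate solution.} For $f$ in $\PP$ or in $v^0+\PP$, let $f^\sharp\in\HH$ be obtained by replacing each $\delta_{x_l}$ in $f_{xxx}$ by $\mathbf 1_{I_l}/|I_l|$. Then $f^\sharp\to f$ in $\HH$, uniformly on bounded sets. Let $j_l$ be the fluxes along $\varphi^\tau(\pi u)$, and set
\[
\tilde v=\big(v^0+\varphi^\tau(\pi u)\big)^\sharp\,,\qquad\tilde q=1+\tilde v_{xxx}\,,\qquad\tilde\jmath(x)=j_1-\int_{x_1}^x\tilde v_\tau\,dx\,.
\]
Then $\tilde v_\tau+\tilde\jmath_x=0$ and $\|\tilde q\|_\mu\le C$. By (\ref{comb}) and (\ref{jl}), both $\tilde\jmath$ and $M(\tilde v)\tilde q$ equal $j_l+o(1)$ on $I_l$. Outside these intervals $\tilde q=0$ and $\tilde\jmath$ is bounded. Hence, by (\ref{mu}), the residual $e=\tilde\jmath-M(\tilde v)\tilde q$ satisfies $\int e^2/\mu\,dx=o(1)$.

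\emph{Step 2: stability.} The difference $z=v-\tilde v$ satisfies
\[
\frac12\frac d{d\tau}\|z\|^2=-\int(j-\tilde\jmath)\,z_{xxx}\,dx\,,\qquad
j-\tilde\jmath=M(v)z_{xxx}+\big(M(v)-M(\tilde v)\big)\tilde q-e\,.
\]
As long as $\|z\|$ is below a fixed small constant, we may use (\ref{mob}) and $\sup|z|\le\|z\|$. This gives
\[
\frac d{d\tau}\|z\|^2+\frac1C\|z_{xxx}\|_\mu^2\le C\|z\|^2+o(1)\,.
\]
Since $z(0)=u-\pi u+o(1)$, we can fix $\mathcal B$ so small that this remains valid up to $\tau=3$. We obtain
\begin{equation}\label{stab}
\int_0^3\big(\|z_{xxx}\|_\mu^2+\|q\|_\mu^2\big)d\tau\le C\,,\qquad
\|z(\tau)\|\le C\|z(\tau_1)\|+o(1)\quad(0\le\tau_1\le\tau\le3)\,.
\end{equation}

\emph{Step 3: the initial layer.} Let $\zeta=W_x\in\PP^\perp$ be as in (\ref{perp}). Then $|W|\le\|\zeta\|$ everywhere and $|W|\le C\eps\|\zeta\|$ on $I_l'$. By (\ref{mu}), $\int W^2/\mu\,dx\le C\eps^2\|\zeta\|^2$. As $\langle z,\zeta\rangle=\int z_{xxx}W\,dx$, it follows that
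\[
\|z-\pi z\|\le C\eps\|z_{xxx}\|_\mu\,.
\]
For $\zeta\in\PP$ we have instead
\[
\Big|\frac d{d\tau}\langle z,\zeta^\sharp\rangle\Big|=\Big|\int(j-\tilde\jmath)\,\zeta^\sharp_{xxx}\,dx\Big|\le C\big(1+\|z_{xxx}\|_\mu\big)\|\zeta\|\,.
\]
Since $\pi z(0)=o(1)$, this gives $\|\pi z(\tau)\|\le C\sqrt\tau+o(1)$. By (\ref{stab}) there is $\tau_1\le\eps$ with $\|z_{xxx}(\tau_1)\|_\mu^2\le C/\eps$. The last estimates show that $\|z(\tau_1)\|=o(1)$. Then (\ref{stab}) gives $\Phi^\tau(u)-\varphi^\tau(\pi u)\to0$ uniformly for $1/2\le\tau\le3$.

\emph{Step 4: derivatives.} For $T\in(1/2,3)$, the function $v^0+\Phi^T(u)$ is the value at $s=1$ of the solution of $v_s+Tj_x=0$. Let $z_k$ be the $k$th derivative of this solution along a unit vector in the variables $(T,u)$. Suppose that $z_1,\dots,z_{k-1}$ are bounded in $\HH$. Differentiating the equation and using (\ref{mob}), we find
\[
\partial_sz_k+\big(TM(v)\,\partial_x^3z_k+E_k\big)_x=0\,,\qquad
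|E_k|\le C\mu\Big(|q|(1+|z_k|)+\sum_{1\le i<k}|\partial_x^3z_i|\Big)\,.
\]
Therefore
\[
\frac d{ds}\|z_k\|^2+\frac1C\|\partial_x^3z_k\|_\mu^2\le C\|q\|_\mu^2\big(1+\|z_k\|^2\big)+C\sum_{1\le i<k}\|\partial_x^3z_i\|_\mu^2\,.
\]
By (\ref{stab}), Gronwall's lemma and induction, $\sup_s\|z_k\|$ and $\int_0^1\|\partial_x^3z_k\|_\mu^2\,ds$ are bounded for every $k$. By polarisation, all the derivatives of $(T,u)\mapsto\Phi^T(u)$ are bounded uniformly in $\eps$. We interpolate along line segments between these bounds and the uniform convergence of Step 3. This gives convergence in every $C^k$, after shrinking $\mathcal U_0$ and $\mathcal B$ slightly.
\end{proof}

\subsection{Proof of Theorem~\ref{Main}}

We first construct an invariant manifold of the time-one map. We cut off $V$ away from the forward orbit of $\mathcal U_0$, so that $\varphi^1$ becomes a diffeomorphism of $\PP$ equal to the identity outside a compact set. Let $\chi\in C_c^\infty(\mathcal U_0)$ be equal to $1$ near $\iota_0(\M)$. For $(p,\zeta)\in\PP\times\mathcal B$ we set
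\[
\Psi=(\Psi_1,\Psi_2)=\chi(p)\,\Phi^1(p+\zeta)+(1-\chi(p))\,\varphi^1(p)\in\PP\oplus\PP^\perp\,.
\]
By Proposition~\ref{conv}, $\Psi-(\varphi^1(p),0)\to0$ in every $C^k$.

Consider the maps $\sigma:\PP\to\PP^\perp$ whose $C^{r+3}$ norm is at most half the radius of $\mathcal B$. For small $\eps$, $p\mapsto\Psi_1(p,\sigma(p))$ is a diffeomorphism $C^{r+3}$ close to $\varphi^1$. So $\Psi$ takes the graph of $\sigma$ to the graph of a map $\hat\sigma$ with $\|\hat\sigma\|_{C^{r+3}}=o(1)$. Since $\partial_\zeta\Psi=o(1)$, we also have
\begin{equation}\label{graph}
\big\|\Psi_2(p,\zeta)-\hat\sigma(\Psi_1(p,\zeta))\big\|\le o(1)\,\|\zeta-\sigma(p)\|\,.
\end{equation}
Thus $\sigma\mapsto\hat\sigma$ is a contraction in the supremum norm. By interpolation, its iterates converge in $C^{r+2}$ to a map $\sigma_\eps$ with invariant graph, and $\|\sigma_\eps\|_{C^{r+2}}=o(1)$.

The diffeomorphism $p\mapsto\Psi_1(p,\sigma_\eps(p))$ tends to $\varphi^1$ in $C^{r+2}$. By the persistence theorem it has an invariant manifold $\mathcal N_\eps$ close to $\iota_0(\M)$. Lifting it to the graph of $\sigma_\eps$, we obtain a manifold $\M_\eps=\iota(\M)\subset\HH$ with $\Psi(\M_\eps)=\M_\eps$, where $\iota\to\iota_0$ in $C^{r+1}$. The quantity
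\[
d(p,\zeta)=\dist(p,\mathcal N_\eps)+\|\zeta-\sigma_\eps(p)\|
\]
is comparable to the distance to $\M_\eps$. The normal contraction of $\mathcal N_\eps$ at a rate greater than $\omega$, together with (\ref{graph}) and $\partial_\zeta\Psi=o(1)$, gives $n_0$ and $d_0>0$, independent of $\eps$, such that
\begin{equation}\label{contr}
d(\Psi^{n_0}u)\le e^{-\omega n_0}d(u)\qquad\mbox{if}\quad d(u)\le d_0\,.
\end{equation}
If $d_0$ is small, these orbits stay where $\chi=1$. They are then orbits of $\Phi^1$, and the corresponding solutions are global and satisfy $v>S$.

Next we show that $\M_\eps$ is invariant under the flow. For $\tau\in[1,2]$ and small $\eps$, the compact set $\Phi^\tau(\M_\eps)$ lies in $\{d\le d_0\}$, by Proposition~\ref{conv}. It is mapped onto itself by $\Phi^1$, so (\ref{contr}) forces it to lie in $\M_\eps$. As $\Phi^1(\M_\eps)=\M_\eps$, the same holds for every $\tau\ge0$. The maps $\psi^\tau=\iota^{-1}\Phi^\tau\iota$ satisfy $\psi^\tau=\psi^{1+\tau}\circ(\psi^1)^{-1}$. Hence they define a $C^{r+1}$ flow on $\M$, which tends to the flow of $\iota_0^*V$ in $C^{r+1}([0,1]\times\M)$. Its generator $\widetilde X$ therefore satisfies $\|\widetilde X-X\|_{C^r}<\eta$ for small $\eps$.

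It remains to find the point $p$ in (ii). Let $d(u)\le d_0$, and let $\iota(p_n)$ be a point of $\M_\eps$ nearest to $\Phi^n(u)$. By (\ref{contr}), the distance in $\M$ from $\psi^1p_n$ to $p_{n+1}$ is at most $Ce^{-\omega n}d(u)$. The map $\psi^{-1}$ has Lipschitz constant at most $e^K$, and $K<\omega$. So $\psi^{-n}p_n$ converges to a point $p$, and
\[
\dist(\psi^np,p_n)\le C\sum_{m\ge n}e^{K(m+1-n)}e^{-\omega m}d(u)\le Ce^{-\omega n}d(u)\,.
\]
The bound on the derivative of $\Phi^\tau$ extends this to intermediate times:
\[
\|\Phi^\tau(u)-\iota(\psi^\tau p)\|\le Ce^{-\omega\tau}d(u)\,.
\]
We now fix a small $\eps$. Since $\omega\ge1$, the theorem holds with $\mathcal S=\mathcal S_\eps$, with $c=1/\eps$ and with the embedding $v^0+\iota$. \qed

\section{Instability on the line}\label{sec:line}

In this section we prove Theorem~\ref{Line}. Let $\rho=H^{-3}$. The function $e^{\lambda t}w_x$ solves (\ref{lin}) if
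\begin{equation}\label{eig}
w_{xxxx}+3\rho^{4/3}w_x+\lambda\rho w=0\,.
\end{equation}
The two coefficients involve different powers of $\rho$. A narrow ridge can therefore be made to produce a Dirac mass in either one of them alone. We use one ridge of each kind, which leads to the following limit problem.

\begin{lemma}\label{limitpb}
The equation
\begin{equation}\label{lim}
w''''+p\,\delta_0\,w'+(4+8\delta_1)w=0
\end{equation}
has no non-zero solution that decays at $\pm\infty$ if $p=0$, and it has one for some $p=p_*>0$.
\end{lemma}

\begin{proof}
For $p=0$ we multiply by $w$ and integrate. For the second statement, let
\[
G(\xi)=\tfrac18e^{-|\xi|}(\cos\xi+\sin|\xi|)\,,
\]
which solves $G''''+4G=\delta_0$. The function $w(\xi)=G(\xi)-4G(1)G(\xi-1)$ has $w(1)=G(1)/2$, so that $w''''+(4+8\delta_1)w=\delta_0$. Moreover
\[
w'(0)=4G(1)G'(1)=-G(1)e^{-1}\sin1<0\,.
\]
We take $p_*=-1/w'(0)$.
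\end{proof}

\begin{proof}[Proof of Theorem~\ref{Line}]
We may assume that $0\in I$. Let $\rho_0=H_0^{-3}$, let $\ell>0$ be small and let $\xi=x/\ell$. Take $0\le\chi\in C_c^\infty(\R)$ with $\int\chi=1$. For $p\in[p_*/2,2p_*]$, define $A>0$ by $3A^{4/3}\int\chi^{4/3}=p$, and set
\[
b_0=A\ell^{-12}\chi(\xi/\ell^{13})\,,\qquad b_1=2\rho_0(0)\,\ell^{-1}\chi((\xi-1)/\ell)\,.
\]
We remove the moments of orders $0$, $1$ and $2$ from these two functions. The moments of $b_0$ with respect to $\xi$ are $O(\ell)$. They are matched by a combination $e_0=O(\ell)$ of three fixed test functions of $\xi$ supported in $(-1,2)$. The moments of $b_1$ with respect to $x$ are $O(\ell)$. They are matched by a combination $e_1=O(\ell)$ of three fixed test functions of $x$ supported in $I$. Let
\[
\rho=\rho_0+b_0-e_0+b_1-e_1\,,\qquad H=\rho^{-1/3}\,,\qquad
S=H_0-H+\frac12\int_{-\infty}^x(x-y)^2(\rho-\rho_0)(y)\,dy\,.
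\]
For small $\ell$ we have $\rho>0$ and $S\in C_c^\infty(I)$, and $H$ solves (\ref{steady}) with $Q=Q_0+S'''$.

We take $\lambda=4/(\rho_0(0)\ell^4)$. In the variable $\xi$, (\ref{eig}) becomes
\begin{equation}\label{eigs}
w''''+\alpha w'+\beta w=0\,,\qquad\alpha=3\ell^3\rho^{4/3}\,,\qquad\beta=4\rho/\rho_0(0)\,.
\end{equation}
As $\ell\to0$, we have $\alpha\to p\delta_0$ and $\beta\to4+8\delta_1$ as measures on bounded intervals. By Gronwall's lemma, the solutions with bounded Cauchy data at $\xi=-1$ are bounded in $C^3([-1,2])$. We can thus pass to the limit in the integrated equation. It follows that the transfer matrix of (\ref{eigs}) from $\xi=-1$ to $\xi=2$ converges to that of (\ref{lim}), uniformly in $p$.

Outside $(-1,2)$ the coefficients do not depend on $p$. There, our hypothesis on $1/H_0$ gives $\alpha'=12\ell^4\rho\,(\rho^{1/3})_x\le\beta$ for small $\ell$. Hence $\mathcal Q=ww'''-w'w''+\alpha w^2/2$ satisfies
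\[
\mathcal Q'=-(w'')^2-(\beta-\alpha'/2)w^2\le-(w'')^2-\beta w^2/2\,.
\]
The solutions with $w(R)=w'(R)=0$ have $\mathcal Q(R)=0$, and their Cauchy data at $\xi=2$ form a plane. Let $E^+_\ell$ be a limit of these planes along a sequence $R\to\infty$. Every solution with data in $E_\ell^+$ satisfies
\[
\int_2^\infty\Big((w'')^2+\frac\beta2w^2\Big)d\xi\le\mathcal Q(2)\,.
\]
By Fatou's lemma, any limit of $E_\ell^+$ as $\ell\to0$ consists of data of square integrable solutions of $w''''+4w=0$. So $E^+_\ell$ tends to the plane of decaying solutions of that equation. In the same way we obtain planes $E_\ell^-$ of Cauchy data at $\xi=-1$, which tend to the plane of solutions that decay at $-\infty$.

Choose convergent bases of $E_\ell^\pm$, independent of $p$. Let $D_\ell(p)$ be the Wronskian at $\xi=2$ of the four corresponding solutions of (\ref{eigs}). It is continuous in $p$, and it converges to the Wronskian $D_0(p)$ for (\ref{lim}). The function $D_0$ is affine, because $p$ enters the transfer matrix through a term of rank one. By Lemma~\ref{limitpb}, $D_0(0)\ne0$ and $D_0(p_*)=0$. Hence $D_0$ takes opposite signs at $p_*/2$ and $2p_*$, and for small $\ell$ the function $D_\ell$ has a zero. For this value of $p$, (\ref{eig}) has a solution $w\ne0$ with $\int(w_{xx}^2+\rho w^2)\,dx<\infty$. As $H$ is bounded, $w\in H^2(\R)$, and $u=w_x$ is the required eigenfunction.

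We finally discuss the two examples. If $Q_0=H_0=1$, a steady state that tends to $1$ at $\pm\infty$ and has flux $J$ satisfies $H'''\to J-1$. Since it is bounded, $J=1$, and then $H'$ and $H''$ tend to $0$. The difference $z=H_1-H_2$ of two such states satisfies
\[
\big(zz''-\tfrac12(z')^2\big)'=(H_1-H_2)(H_1^{-3}-H_2^{-3})\le0\,.
\]
Integration over $\R$ gives $z=0$.

The profiles of \cite[Theorem 2.3]{CV2} have the form $H_0=(1+x^2)^{-1/3}\phi(\tau)$, where $d\tau=(1+x^2)^{4/9}dx$ and $\mathbf z=(\phi-1,\phi_\tau,\phi_{\tau\tau})\to0$ as $|\tau|\to\infty$. Along such a solution, the system of \cite[Section 2.2]{CV2} reads
\[
\mathbf z_\tau=(\mathbf A+o(1))\,\mathbf z+O(x^{-2})\,,
\]
where $\mathbf A$ has characteristic polynomial $\lambda^3+3$ and is therefore hyperbolic. The linear part has an exponential dichotomy for large $|\tau|$, and $x^{-2}$ is comparable to a power of $|\tau|$. Variation of constants gives $\mathbf z=O(x^{-2})$. Hence $H_0'=O(|x|^{-5/3})$ and $(1/H_0)'=O(|x|^{-1/3})$, so the hypotheses hold.
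\end{proof}

\appendix
\section{Analysis of the scalar equations (\ref{scal})}\label{app}

\begin{proposition}\label{scalar}
For all $\M$, $X$, $r$, $\eta$ and $\omega$, there is an equation (\ref{scal}) that carries $X$, where $n\geq2$ and $F$ is a polynomial whose monomials have weights between $1$ and $n$.
\end{proposition}

\begin{proof}
\emph{Step 1: embedding.} After a small perturbation, $X$ has finitely many zeros, and at each of them $DX$ has simple eigenvalues. Let $q=2\dim\M+1$, and for a function $y$ on $\M$ let
\[
\iota_y=(y,Xy,\dots,X^{q-1}y):\M\to\R^q\,.
\]
We let $y$ range over a finite dimensional space in which the $q$-jets at any two distinct points can be prescribed. Polynomials of bounded, sufficiently high degree in an ambient Euclidean space will do.

Suppose that $X(p)\ne0$, that $p'\ne p$ and that $0\ne\xi\in T_p\M$. In flow-box coordinates at $p$ one sees that the linear maps $y\mapsto\iota_y(p)-\iota_y(p')$ and $y\mapsto d\iota_y(p)\xi$ are onto $\R^q$. The pairs $(p,p')$ and $(p,\xi)$ range over manifolds of dimension less than $q$. By Sard's theorem, for almost every $y$ neither expression ever vanishes. Almost every $y$ also separates the zeros of $X$. At such a zero, $d(X^ay)=dy\,(DX)^a$. These covectors span the cotangent space for almost every $y$, because the eigenvalues are simple. So some $\iota_y$ is an embedding, and we identify $\M$ with its image. Adding a constant to $y$, we may assume that $0\notin\M$.

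\emph{Step 2: attraction.} Let $F_0\in C^\infty(\R^q)$ vanish near $0$ and be equal to $X^qy$ on $\M$. The field $V_0=(Y_1,\dots,Y_{q-1},F_0)$ of the equation $Y^{(q)}=F_0$ restricts to $X$ on $\M$. The adjoint equation $\dot\zeta=-(DV_0)^T\zeta$ preserves the conormal bundle $N^*\M$. Let $b=(0,\dots,0,1)$, and take $\omega_1$ greater than $\omega+1$ and than $\max_\M|DV_0|$. We define a continuous quadratic form on $N^*\M$ by
\[
W(\zeta,\zeta)=\int_0^\infty e^{-2\omega_1t}\,(b\cdot\zeta(t))^2\,dt\,,
\]
where $\zeta(t)$ solves the adjoint equation with $\zeta(0)=\zeta$. This form is positive definite. Indeed, $\dot\zeta_a=-\zeta_{a-1}-(\partial_aF_0)\zeta_{q-1}$ for $a\geq1$, so $\zeta_{q-1}\equiv0$ implies $\zeta\equiv0$. Along the adjoint flow, $\dot W=2\omega_1W-(b\cdot\zeta)^2$.

Let $\vartheta$ be a smooth section of $N^*\M$. Modifying $F_0$ in a tubular neighbourhood, we obtain a function $F_1$ with $F_1=F_0$ and $dF_1=dF_0-\vartheta$ on $\M$. This adds the term $(b\cdot\zeta)\vartheta$ to the adjoint equation. Along the new adjoint flow,
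\[
\dot W=2\omega_1W-(b\cdot\zeta)^2+2(b\cdot\zeta)\,W(\vartheta,\zeta)\,.
\]
There is a continuous section with $2W(\vartheta,\zeta)=b\cdot\zeta$ for all $\zeta\in N^*\M$. For a sufficiently close smooth section we get $\dot W\ge2(\omega_1-1)W$. By duality, normal vectors decay like $e^{-(\omega_1-1)t}$. So the equation $Y^{(q)}=F_1$ carries $X$.

\emph{Step 3: weights.} By Lemma~\ref{Fen} we may replace $F_1$ by a polynomial $F_2$ with $F_2(0)=0$. Let $n>q$ be at least the largest weight in $F_2$, and consider
\[
(1+\nu D)^{n-q}\,Y^{(q)}=F_2(Y,\dots,Y^{(q-1)})\,.
\]
This is a system (\ref{slowfast}) with the fast variables $(\nu D)^aY^{(q)}$, $0\le a<n-q$, and all its fast eigenvalues equal $-1$. So it carries $X$ for small $\nu>0$. Solving for $Y^{(n)}$, we obtain an equation (\ref{scal}) with the required weights.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aey} D.~Aeyels. Generic observability of differentiable systems. \emph{SIAM J. Control Optim.}, 19:595--603, 1981.

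\bibitem{CP} A.~N. Carvalho and A.~L. Pereira. A scalar parabolic equation whose asymptotic behavior is dictated by a system of ordinary differential equations. \emph{J. Differential Equations}, 112:81--130, 1994.

\bibitem{Cau} W.~Cauer. \emph{Synthesis of Linear Communication Networks}. McGraw-Hill, 1958.

\bibitem{CV1} C.~M. Cuesta and J.~J.~L. Vel\'azquez. Fluid accumulation in thin-film flows driven by surface tension and gravity (I): Rigorous analysis of a drainage equation. arXiv:1107.5917.

\bibitem{CV2} C.~M. Cuesta and J.~J.~L. Vel\'azquez. Existence of solutions describing accumulation in a thin-film flow. arXiv preprint, January 2013.

\bibitem{DT} J.~M. Davis and S.~M. Troian. Generalized linear stability of noninertial coating flows over topographical features. \emph{Phys. Fluids}, 17:072103, 2005.

\bibitem{Fen1} N.~Fenichel. Persistence and smoothness of invariant manifolds for flows. \emph{Indiana Univ. Math. J.}, 21:193--226, 1971.

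\bibitem{Fen2} N.~Fenichel. Geometric singular perturbation theory for ordinary differential equations. \emph{J. Differential Equations}, 31:53--98, 1979.

\bibitem{FMP} B.~Fiedler and J.~Mallet-Paret. A Poincar\'e--Bendixson theorem for scalar reaction diffusion equations. \emph{Arch. Rational Mech. Anal.}, 107:325--345, 1989.

\bibitem{Fus} G.~Fusco. On the explicit construction of an ODE which has the same dynamics as a scalar parabolic PDE. \emph{J. Differential Equations}, 69:85--110, 1987.

\bibitem{GDR} S.~Gundavarapu, D.~J. Dhas and A.~Roy. Evidence of an inertialess Kapitza instability due to viscosity stratification. arXiv:2604.07761.

\bibitem{HPS} M.~W. Hirsch, C.~C. Pugh and M.~Shub. \emph{Invariant Manifolds}. Lecture Notes in Mathematics 583, Springer, 1977.

\bibitem{IMK} M.~Ikeda, H.~Maeda and S.~Kodama. Stabilization of linear systems. \emph{SIAM J. Control}, 10:716--729, 1972.

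\bibitem{KBH} S.~Kalliadasis, C.~Bielarz and G.~M. Homsy. Steady free-surface thin film flows over topography. \emph{Phys. Fluids}, 12:1889--1898, 2000.

\bibitem{KH} S.~Kalliadasis and G.~M. Homsy. Stability of free-surface thin-film flows over topography. \emph{J. Fluid Mech.}, 448:387--410, 2001.

\bibitem{KLV} I.~M. Karabash, C.~Lienstromberg and J.~J.~L. Vel\'azquez. Multi-parameter Hopf bifurcations of rimming flows. arXiv:2406.11690.

\bibitem{LM} J.-L. Lions and E.~Magenes. \emph{Non-Homogeneous Boundary Value Problems and Applications, Vol.~I}. Springer, 1972.

\bibitem{Pol} P.~Pol\'a\v cik. Parabolic equations: asymptotic behavior and dynamics on invariant manifolds. In \emph{Handbook of Dynamical Systems, Vol.~2}, pages 835--883. North-Holland, 2002.

\bibitem{Tak} F.~Takens. Detecting strange attractors in turbulence. In \emph{Dynamical Systems and Turbulence, Warwick 1980}, Lecture Notes in Mathematics 898, pages 366--381. Springer, 1981.

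\bibitem{TdL} F.~Torres de Lizaur. Chaos in the incompressible Euler equation on manifolds of high dimension. \emph{Invent. Math.}, 228:687--715, 2022.

\bibitem{TBP} D.~Tseluiko, M.~G. Blyth and D.~T. Papageorgiou. Stability of film flow over inclined topography based on a long-wave nonlinear model. \emph{J. Fluid Mech.}, 729:638--671, 2013.

\bibitem{Vak} S.~A. Vakulenko. Dissipative systems generating any structurally stable chaos. \emph{Adv. Differential Equations}, 5:1139--1178, 2000.

\end{thebibliography}

\end{document}
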